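\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof that connected inherent graphs are subcubic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Bonamy, Defrain, Hatzel, and Thiebaut proved that an induced path of a given order, whenever it is present in a graph, can be chosen to be avoidable.
Gurvich, Krnc, Milani\v{c}, and Vyalyi extended avoidability to arbitrary graphs with two roots, and called such a graph inherent if it shares this property of paths.
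Their main theorem says that a connected inherent graph is a subcubic tree whose roots have small degrees.
Its proof analyzes the limit of a growth process.
We give a one-page proof that uses one explicit graph instead, and that works equally well for subgraphs that are not induced.
We also shorten the proof of their positive result on the two-edge path.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

In 1961, Dirac~\cite{Dirac} showed that every non-null chordal graph has a vertex whose neighbors are pairwise adjacent.
A version of this fact for all graphs was found in 1976 by Ohtsuki, Cheung, and Fujisawa~\cite{OCF}.
A version for induced paths in graphs without long induced cycles was found in 2002 by Chv\'atal, Rusu, and Sritharan~\cite{CRS}.

In 2019, Beisegel et al.~\cite{BCGMS} brought the two versions together.
They called an induced path \emph{avoidable} if every induced path obtained by prolonging it by one edge at each end lies on an induced cycle.
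They conjectured that a graph with an induced $k$-vertex path always has an avoidable one.
Bonamy et al.~\cite{BDHT} proved this in 2020, and asked whether structures other than paths behave in the same way.

Gurvich, Krnc, Milani\v{c}, and Vyalyi~\cite{GKMV} made the question precise by letting two \emph{roots} of a graph play the part of the endpoints.
They showed that, among connected graphs, only certain subcubic trees can behave like paths (Theorem~\ref{thm:main} below).
Their proof repeatedly adds pendant edges at the roots of copies of the graph.
It arranges this process in stages, shows that the limit does not depend on the choices made, and then studies the depth and the degrees of the limit graph.
Gurvich, Krnc, and Vyalyi~\cite{GKV} later studied the same process for trees with any number of roots.
In 2026, the authors of~\cite{GKMV} observed that their argument can be adapted to subgraphs that are not necessarily induced~\cite{NNI}.
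We know of no proof that does without the process.

In this paper we give such a proof.

\subsection{Our approach}

We attach to a connected graph $H$, all at once, many deep trees whose internal vertices have a prescribed degree $d$.
Suppose that $d$ differs from two numbers determined by the roots.
Then every copy of $H$ that meets the original one has an unused bridge at each root, so it is not avoidable.
An avoidable copy must therefore lie inside one of the attached trees, which makes $H$ a tree of maximum degree at most $d$.
The theorem follows by taking $d=1$, $2$, or $3$.

The idea that pendant trees produce extensions which cannot be closed comes from~\cite[Section~3]{GKMV}.
Full trees are used in~\cite{GKV} to accommodate the growth process, and the smallest value of $d$ that we allow equals the parameter $q_A$ defined there by reachability in an auxiliary digraph.
Our contribution is to fix the trees in advance.
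This removes the process, its stages, and its limit, and it treats cycles and large degrees by the same argument.

\subsection{Inherent two-rooted graphs}\label{subsec:defs}

The notions in this subsection are those of~\cite{GKMV}.
A \emph{two-rooted graph} $(H,s,t)$ consists of a graph $H$ and vertices $s,t\in V(H)$, possibly equal, named so that $d_H(s)\le d_H(t)$.
A \emph{copy} of it in a graph $G$ is a triple $(K,x,y)$, where $K$ is an induced subgraph of $G$ and some isomorphism from $H$ to $K$ sends $s$ to $x$ and $t$ to $y$.

An \emph{extension} of this copy is given by a pair $(x',y')$ of distinct non-adjacent vertices outside $K$ such that $x$ is the only neighbor of $x'$ in $K$ and $y$ is the only neighbor of $y'$ in $K$.
It is \emph{closable} if $G$ has an $x',y'$-path with no internal vertex in $N_G[V(K)]$; a shortest such path is induced.\footnote{The definition in~\cite[Section~1.3]{GKMV} is printed with the closed neighborhood of the extension in place of that of the copy. The latter is what is meant; see the reformulation of Conjecture~1.2 there, and~\cite{NNI}. For Theorem~\ref{thm:main} we only use that a closing path avoids $K$.}

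\begin{defn}
A copy is \emph{avoidable} if each of its extensions is closable, and \emph{simplicial} if it has no extension at all.
We call $(H,s,t)$ \emph{inherent} if an avoidable copy of $(H,s,t)$ exists in every graph that has an induced subgraph isomorphic to $H$.
\end{defn}

\subsection{Results}

\begin{defn}\label{def:subcubic}
We say that $(H,s,t)$ is a \emph{subcubic two-rooted tree} if one of the following holds:
\begin{enumerate}[(i)]
\item $H$ is a path and $s$ is one of its endpoints;
\item $H$ is a tree of maximum degree $3$, the root $s$ is a leaf, and either $t=s$ or $d_H(t)=2$.
\end{enumerate}
\end{defn}

Our main purpose is to give a short proof of the following theorem.

\begin{thm}[Gurvich et al.~{\cite[Theorem~1.8]{GKMV}}]\label{thm:main}
If a connected two-rooted graph is inherent, then it is a subcubic two-rooted tree.
\end{thm}

The smallest case that the theorem leaves undecided, and that~\cite{GKMV} does not settle by other means, is the path $(s,t,v)$ with roots $s$ and $t$.
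It is conjectured there to be inherent.
As an independent addition, we shorten the proof of the partial result supporting this conjecture.
Here $C_5+K_1$ denotes a $5$-cycle together with an isolated vertex.

\begin{thm}[Gurvich et al.~{\cite[Sections~1.4 and~5.2]{GKMV}}]\label{thm:stv}
Let $G$ be a graph with an induced three-vertex path, and suppose that
\begin{enumerate}[a)]
\item $G$ has no induced $C_5+K_1$ (for instance, no induced $C_5$), or
\item $G$ has maximum degree at most $3$.
\end{enumerate}
Then $G$ has an induced path $(s,t,v)$ that is avoidable with respect to the roots $s$ and $t$.
\end{thm}

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation.
The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{subsec:lemmas} and~\ref{subsec:proof}, and Section~\ref{subsec:by} records two by-products.
Theorem~\ref{thm:stv} is proved in Section~\ref{sec:positive}.
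Section~\ref{sec:open} discusses more roots and what remains open.
None of the proofs relies on an earlier result.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.
We write $d_G(v)$ for the degree of $v$ in $G$, $\Delta(G)$ for the maximum degree, and $P_3$ for the three-vertex path.
For a vertex set or a subgraph $X$, the set $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N_G[X]$ also includes the vertices of $X$.
To \emph{attach a leaf} to a vertex $v$ is to add a new vertex adjacent only to $v$.
A \emph{bridge} is an edge that lies on no cycle; equivalently, deleting it leaves its ends in different components.

\section{The method of pendant trees}\label{sec:trees}

Throughout this section, $(H,s,t)$ is a connected two-rooted graph, and
\[
a=d_H(s),\qquad
b=\begin{cases} d_H(t) & \text{if } s\ne t,\\ a+1 & \text{if } s=t.\end{cases}
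\]
Note that $a\le b$.

\subsection{Avoidable copies lie in the pendant trees}\label{subsec:lemmas}

\begin{lem}\label{lem:bridges}
Let $(K,x,y)$ be a copy of $(H,s,t)$ in a graph $G$.
If $xx'$ and $yy'$ are distinct bridges of $G$ and neither is an edge of $K$, then the copy is not avoidable.
\end{lem}

\begin{proof}
The graph $K$ together with the edge $yy'$ is connected and does not use $xx'$.
Hence deleting the bridge $xx'$ separates $x'$ from $V(K)\cup\{y'\}$.
So $x'$ is outside this set, its only neighbor in this set is $x$, and every $x',y'$-path passes through $x$.
The symmetric statements hold for $y'$.
Thus $(x',y')$ is an extension that is not closable.
\end{proof}

\begin{lem}\label{lem:key}
If $(H,s,t)$ is inherent and $d$ is a positive integer different from $a$ and $b$, then $H$ is a tree and $\Delta(H)\le d$.
\end{lem}

\begin{proof}
Let $n=|V(H)|$.
We build a graph $G$ from $H$ in layers $L_0,\dots,L_n$, starting with $L_0=V(H)$.
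To obtain $L_1$, attach $n+1$ leaves to each vertex of $L_0$.
For $1\le i<n$, to obtain $L_{i+1}$, attach $d-1$ leaves to each vertex of $L_i$.
Call the added edges \emph{new}.
Every new edge is a bridge of $G$, and $G-L_0$ is a forest of maximum degree at most $d$.

Since $H$ is an induced subgraph of $G$, there is an avoidable copy $(K,x,y)$ of $(H,s,t)$ in $G$.
If $K$ is disjoint from $L_0$, then it is a connected subgraph of the forest $G-L_0$, and we are done.

Suppose that $K$ meets $L_0$.
Being connected and of order $n$, it does not reach $L_n$.
Call an edge \emph{spare} if it is new and is not an edge of $K$.
We count the spare edges at a root $r\in\{x,y\}$.
\begin{itemize}
\item If $r\in L_0$, then $r$ is incident with $n+1$ new edges, at most $n-1$ of which are in $K$.
So at least two are spare.
\item If $r\notin L_0$, then $r$ is incident with exactly $d$ edges, all of them new.
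So exactly $d-d_K(r)$ are spare.
Since $d\notin\{a,b\}$, this number is not $0$, and if $x=y$ it is not $1$ either.
\end{itemize}
Thus each root has a spare edge, and has two of them if $x=y$.
If $x\ne y$, no spare edge joins $x$ to $y$, since it would form a cycle with a path in $K$.
In both cases there are distinct spare edges $xx'$ and $yy'$.
By Lemma~\ref{lem:bridges} the copy is not avoidable, a contradiction.
\end{proof}

\begin{example}
Let $H$ be the claw $K_{1,3}$, rooted at two different leaves, so that $a=b=1$.
For $d=2$, the graph $G$ is a claw with five paths of length four hanging from each vertex.
Every claw in $G$ has its center in $L_0$, and a spare edge starts at each of its leaves.
Hence no copy is avoidable.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}
Let $(H,s,t)$ be connected and inherent.
A single vertex satisfies~(i) of Definition~\ref{def:subcubic}, so we may assume that $1\le a\le b$.
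If $a\ge2$, then Lemma~\ref{lem:key} with $d=1$ gives $a\le\Delta(H)\le1$, which is absurd.
Hence $a=1$, that is, $s$ is a leaf.

If $b\ne2$, then Lemma~\ref{lem:key} with $d=2$ shows that $H$ is a path, and~(i) holds.

If $b=2$, then $t=s$ or $d_H(t)=2$, and Lemma~\ref{lem:key} with $d=3$ shows that $H$ is a tree with $\Delta(H)\le3$.
So~(i) holds when $\Delta(H)\le2$, and~(ii) holds when $\Delta(H)=3$.
\end{proof}

\subsection{Two by-products}\label{subsec:by}

\begin{rem}
In the setting of~\cite{NNI}, copies and extensions need not be induced, and a closing path only has to avoid the vertices of the copy.
The three proofs above never use that $K$ is induced, and the extension found in Lemma~\ref{lem:bridges} admits no $x',y'$-path avoiding $K$.
So they prove, without change, the analogue of Theorem~\ref{thm:main} stated in~\cite{NNI}.
\end{rem}

Gurvich et al.\ deduce Theorem~\ref{thm:main} from a statement about their growth process~\cite[Section~3.2]{GKMV}.
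We did not need that statement, but the same graph $G$ proves it too.
A \emph{PE-sequence} of $(H,s,t)$ starts with $G_0=H$.
As long as $G_i$ has a simplicial copy, $G_{i+1}$ is obtained by choosing one and adding as few pendant edges at its roots as are needed to give it an extension.

\begin{prop}
If a connected two-rooted graph $(H,s,t)$ is not a subcubic two-rooted tree, then all its PE-sequences are finite.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:main} uses inherence only through the conclusion of Lemma~\ref{lem:key}.
So that conclusion fails for some positive $d\notin\{a,b\}$, and in the corresponding graph $G$ every copy meets $L_0$.
As we counted above, each root of each copy then has at least $m$ spare edges, where $m=1$ if $s\ne t$ and $m=2$ if $s=t$.

We show by induction that every $G_i$ can be realized as a connected subgraph of $G$ containing $H$.
Such a subgraph is induced, because new edges are bridges.
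Let $r$ be a root of the copy chosen in $G_i$, and suppose that $j$ of its spare edges belong to $G_i$.
By the argument of Lemma~\ref{lem:bridges}, any of them that an extension does not already use can replace an added pendant edge at $r$.
By minimality, at most $\max\{m-j,0\}$ pendant edges are therefore added at $r$.
At least that many spare edges at $r$ lie outside $G_i$.
All these edges are bridges, so they lead to distinct vertices outside $G_i$, and $G_{i+1}$ can be realized in $G$ as well.
Since $G$ is finite and the graphs $G_i$ grow strictly, the sequence ends.
\end{proof}

\section{Positive results}\label{sec:positive}

In this section, an induced path $P=(s,t,v)$ is always rooted at its first two vertices.
A \emph{private neighbor} of $u\in V(P)$ is a vertex outside $P$ whose only neighbor in $P$ is $u$.

As in~\cite[Section~5.1]{GKMV}, a non-empty set $U\subseteq V(G)$ is \emph{avoiding} if it induces a connected graph and $G-N_G[U]$ has an induced $P_3$.
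The original proof of Theorem~\ref{thm:stv} works with a lexicographically maximal sequence of such sets.
We use only one set at a time, together with a stronger induction hypothesis.

\begin{defn}
An induced path $P=(s,t,v)$ is \emph{good} in $G$ if it is avoidable and every private neighbor of $s$ has a neighbor outside $N_G[P]$.
An induced $5$-cycle $Z$ is \emph{tight} in $G$ if no vertex outside $Z$ has exactly one neighbor in $Z$.
\end{defn}

\subsection{Good paths and tight cycles}

\begin{lem}\label{lem:lift}
Let $U$ be an inclusion-maximal avoiding set in $G$, and let $G'=G-N_G[U]$.
Then every good path of $G'$ is good in $G$, and every tight cycle of $G'$ is tight in $G$.
\end{lem}

\begin{proof}
For $w\in N_G(U)$ the set $U\cup\{w\}$ is not avoiding.
Therefore
\begin{equation}\label{eq:hit}
\text{every vertex of $N_G(U)$ has a neighbor in every induced $P_3$ of $G'$.}
\end{equation}
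A vertex with exactly one neighbor in an induced $5$-cycle has no neighbor in some $P_3$ of that cycle.
Since $U$ has no neighbors in $G'$, the claim about tight cycles follows from~\eqref{eq:hit}.

Let $P=(s,t,v)$ be good in $G'$.
A private neighbor of $s$ lies in $G'$ or in $N_G(U)$.
In both cases it has a neighbor outside $N_G[P]$, which lies in $G'$ or in $U$, respectively.
Now let $(s',t')$ be an extension of $P$ in $G$.
\begin{itemize}
\item If both $s'$ and $t'$ lie in $G'$, the extension closes in $G'$.
If both lie in $N_G(U)$, it closes through $U$.
\item If only $t'$ lies in $G'$, then $s'$ has no neighbor in the induced path $(t',t,v)$, contrary to~\eqref{eq:hit}.
\item If only $s'$ lies in $G'$, then it has a neighbor $w$ in $G'$ outside $N_G[P]$.
By~\eqref{eq:hit}, $t'$ has a neighbor in the induced path $(s,s',w)$, and this neighbor can only be $w$.
So $(s',w,t')$ closes the extension.\qedhere
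\end{itemize}
\end{proof}

\begin{lem}\label{lem:dichotomy}
Every graph $G$ with an induced $P_3$ has a good path or a tight cycle.
\end{lem}

\begin{proof}
We use induction on $|V(G)|$.
If $G$ has an avoiding set, take a maximal one, $U$.
Then apply the induction hypothesis to $G-N_G[U]$ and use Lemma~\ref{lem:lift}.

Otherwise, every vertex outside an induced $P_3$ has a neighbor in it.
In particular, every induced $5$-cycle is tight.
We find a good path or such a cycle by the argument of~\cite[Section~5.2]{GKMV}.
Let $(p,q,r)$ be an induced path.
If $p$ has no private neighbor, then $(p,q,r)$ is good, and if $r$ has none, then $(r,q,p)$ is good.
So let $p'$ and $r'$ be private neighbors of $p$ and $r$.
The vertex $p'$ has a neighbor in the induced path $(q,r,r')$, and this neighbor must be $r'$.
Thus $p',p,q,r,r'$ induce a $5$-cycle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stv}}

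\begin{proof}
Suppose that no induced path $(s,t,v)$ of $G$ is avoidable.
Then each of them has an extension, and $G$ has no good path.

a) If $(s',t')$ is an extension of $(s,t,v)$, then the path $(t',t,v)$ shows that $\{s'\}$ is avoiding.
Let $U$ be a maximal avoiding set.
The graph $G-N_G[U]$ has no induced $C_5$, since with a vertex of $U$ it would form an induced $C_5+K_1$.
By Lemma~\ref{lem:dichotomy} this graph has a good path, and by Lemma~\ref{lem:lift} the path is good in $G$, a contradiction.

b) By Lemma~\ref{lem:dichotomy}, $G$ has a tight cycle $Z$.
Each vertex $u$ of $Z$ is the middle of a $P_3$ in $Z$, and this path has an extension.
So $u$ has a neighbor outside $Z$ that is adjacent to neither neighbor of $u$ on $Z$.
Since $\Delta(G)\le3$, it has no other neighbor outside $Z$.
Thus exactly five edges leave $Z$, and no outside vertex is adjacent to two consecutive vertices of $Z$.
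Every vertex of $N_G(Z)$ therefore has at most two neighbors in $Z$, and by tightness it has exactly two.
So the number of edges leaving $Z$ is even, a contradiction.
\end{proof}

\section{Generalizations and open questions}\label{sec:open}

The construction of Section~\ref{sec:trees} also applies to the graphs with $k\ge2$ roots defined in~\cite[Section~6]{GKMV}.
Attach $n+k-1$ leaves to each vertex of $L_0$.
For a vertex $r$ that occurs $m$ times among the roots, forbid the $m$ values $d_H(r),\dots,d_H(r)+m-1$ of $d$.
The count in Lemma~\ref{lem:key} then gives at least $m$ spare edges at $r$ in every copy that meets $L_0$, and these bridges form an extension that is not closable.
At most $k$ values are forbidden in total, so some positive $d\le k+1$ is allowed.
Hence a connected inherent $k$-rooted graph is a tree of maximum degree at most $k+1$, which is the bound obtained in~\cite{GKV} for the growth process.

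Both lemmas of Section~\ref{subsec:lemmas} use connectivity, so the conjectures of~\cite{GKMV} on disconnected graphs are not affected by our argument.
Nor do we revisit the individual non-inherent paths and trees listed in~\cite[Section~4]{GKMV}.
Finally, we do not know whether the path $(s,t,v)$ with roots $s$ and $t$ is inherent.
By Lemma~\ref{lem:dichotomy}, any graph showing that it is not must contain a tight $5$-cycle.

\begin{thebibliography}{9}

\bibitem{BCGMS}
J.~Beisegel, M.~Chudnovsky, V.~Gurvich, M.~Milani\v{c}, and M.~Servatius.
Avoidable vertices and edges in graphs.
arXiv:1907.12078, 2019.

\bibitem{BDHT}
M.~Bonamy, O.~Defrain, M.~Hatzel, and J.~Thiebaut.
Avoidable paths in graphs.
\emph{Electron. J. Combin.}, 27(4):P4.46, 2020.

\bibitem{CRS}
V.~Chv\'atal, I.~Rusu, and R.~Sritharan.
Dirac-type characterizations of graphs without long chordless cycles.
\emph{Discrete Math.}, 256:445--448, 2002.

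\bibitem{Dirac}
G.~A. Dirac.
On rigid circuit graphs.
\emph{Abh. Math. Sem. Univ. Hamburg}, 25:71--76, 1961.

\bibitem{GKMV}
V.~Gurvich, M.~Krnc, M.~Milani\v{c}, and M.~Vyalyi.
Avoidability beyond paths.
\emph{Electron. J. Combin.}, 32(2):P2.27, 2025.
Numbering follows arXiv:2208.12803.

\bibitem{NNI}
V.~Gurvich, M.~Krnc, M.~Milani\v{c}, and M.~Vyalyi.
Non-induced inherent graphs.
arXiv:2611.06636, 2026.

\bibitem{GKV}
V.~Gurvich, M.~Krnc, and M.~Vyalyi.
Growing trees and amoebas' replications.
arXiv:2401.07484, 2024.

\bibitem{OCF}
T.~Ohtsuki, L.~K. Cheung, and T.~Fujisawa.
Minimal triangulation of a graph and optimal pivoting order in a sparse matrix.
\emph{J. Math. Anal. Appl.}, 54:622--633, 1976.

\end{thebibliography}

\end{document}
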